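# Support varieties of polynomially injective modules and of tilting modules for general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin and Geranios gave a criterion for an injective polynomial $GL_n$-module $I(\lambda)$ to be injective over the first Frobenius kernel. It involves a "divisibility index", which they computed for $n\le 3$. We determine the whole support variety of $I(\lambda)$, for every $n$, every prime $p$ and every $\lambda$. It is the closure of a single nilpotent orbit, given explicitly by the base $p$ expansion of $\lambda$. We also give a closed formula for the divisibility index, and we list the composition factors of any tensor product of symmetric and exterior algebras of the natural module. Along the way we prove Cooper's conjecture on support varieties of tilting modules for general linear groups, in all characteristics.

## 1. Introduction

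Let $K$ be an algebraically closed field of characteristic $p>0$. Let $G=GL_n(K)$, $n\geq2$, with natural module $E$ and first Frobenius kernel $G_1$. Let $\Lambda^+(n)$ be the set of partitions with at most $n$ parts. For $\lambda\in\Lambda^+(n)$ we write $L(\lambda)$ for the simple module, $\nabla(\lambda)$ for the induced module, and $I(\lambda)$ for the injective envelope of $L(\lambda)$ among polynomial modules. We write
$$\lambda=\lambda^0+p\bar\lambda=\sum_{r\ge0}p^r\lambda^r,$$
where each $\lambda^r$ is a $p$-restricted partition. Transposition is denoted by a prime, the dominance order by $\trianglelefteq$, and the Frobenius twist by $F$.

The *support variety* of a finite-dimensional $G$-module $M$ is
$$V(M)=\{x\in\mathfrak{gl}_n : x^p=0,\ M\text{ is not free over }K[t]/(t^p)\text{ when }t\text{ acts as }x\}.$$
A non-zero module $M$ is $G_1$-injective if and only if $V(M)=\{0\}$, and $\dim V(M)$ is its complexity over $G_1$ [FP]. We write $\mathcal O_\mu$ for the nilpotent orbit of Jordan type $\mu$.

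### Previous results

The *divisibility index* $\operatorname{div.ind} I(\lambda)$ is the largest $d$ such that $I(\lambda)\otimes\det^{-d}$ is polynomial. The main theorem of Donkin and Geranios [DG1, Theorem 4.1] states that
$$I(\lambda)\text{ is }G_1\text{-injective}\iff \lambda^0_1+p\,\operatorname{div.ind} I(\bar\lambda)\ge (n-1)(p-1).\tag{1}$$
For $a\ge 0$ put
$$g_a(\lambda)=\min\{\tau_{a+1}:\tau\in\Lambda^+(n),\ [\nabla(\tau):L(\lambda)]\ne0\},$$
so that $g_a=0$ for $a\ge n$. Then $\operatorname{div.ind} I(\lambda)=g_{n-1}(\lambda)$ by [DG1, Lemma 3.7]. Thus (1) is expressed in terms of decomposition numbers. It was made explicit for $n=2$ in [DG1] and for $n=3$ in [DG3].

The condition $g_a(\lambda)=0$ says that $L(\lambda)$ is a composition factor of $S(E)^{\otimes a}$. These factors were found by Krop and Sullivan for $a=1$ (see [DG2]) and in [DG3] for $a=2$. For general $a$, those with $\lambda_1\le a(p-1)$ were found in [DG2]. I know of no earlier explicit form of (1) for $n\ge4$, and of no earlier general computation of $V(I(\lambda))$.

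For tilting modules of $GL_N$, Cooper [C] extended Humphreys' conjecture on support varieties to all primes and proved it for $p=2$. Hardesty [H] proved it for $p>N$. The results for general reductive groups in [AHR, AH] also assume that $p$ exceeds the Coxeter number.

### New results

The *residue word* of $\lambda\in\Lambda^+(n)$ is $w(\lambda)=w_1\cdots w_n$, where
$$w_i\in\{0,\dots,p-1\},\qquad w_i\equiv\lambda_i+n-i\pmod p.$$
Subwords need not be consecutive. Let $D_j(\lambda)$ be the greatest length of a subword of $w(\lambda)$ that is a concatenation of at most $j$ strictly decreasing words.

**Theorem A.** *Let $\lambda\in\Lambda^+(n)$, and let $m(\lambda)$ be the least $m\in\{1,\dots,n\}$ such that*
$$\lambda_1^0+p\,g_m(\bar\lambda)\le pm-n.\tag{2}$$
*There is a partition $\pi$ of $n$ with*
$$\pi_1+\dots+\pi_j=\min\{D_j(\lambda),\ n-m(\lambda)+j\}\qquad(1\le j\le n),$$
*and $V(I(\lambda))=\overline{\mathcal O_\pi}$. In particular, $V(I(\lambda))$ is irreducible and $I(\lambda)$ has complexity $n^2-\sum_i(\pi'_i)^2$.*

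Inequality (2) always holds for $m=n$, since $\lambda^0_1\le n(p-1)$. Criterion (1) is the special case $\pi=(1^n)$; see Section 6.

The next theorem removes the decomposition numbers from the answer. For a non-empty word $u=u_1\cdots u_l$ in the letters $0,\dots,p-1$, put
$$h(u)=u_1+p\cdot\#\{j:u_j\le u_{j+1}\}.$$
For $0\le a<n$ put
$$\gamma_a(\lambda)=\min\{h(u):u\text{ is a subword of }w(\lambda)\text{ of length }n-a\}-(n-a-1).$$

**Theorem B.** *For $0\le a<n$ and $\lambda\in\Lambda^+(n)$,*
$$g_a(\lambda)=\max\{\gamma_a(\lambda),\ \lambda^0_1-a(p-1)+p\,g_a(\bar\lambda)\}.$$

Together with $g_a(0)=0$, this determines $g_a$. It also determines the composition factors of $S(E)^{\otimes a}\otimes\bigwedge(E)^{\otimes b}$ for all $a,b$: they are the $L(\lambda)$ with $g_a(\lambda)\le b$ (Lemma 2.1).

**Corollary C.** *Let $\varepsilon(\kappa)$ be the least letter of $w(\kappa)$, and put*
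$$\Delta_r(\lambda)=\sum_{i<r}p^i\lambda^i_1+p^r\varepsilon(\lambda^r)-(n-1)(p^r-1).$$
*Then $\operatorname{div.ind} I(\lambda)=\max_{r\ge0}\Delta_r(\lambda)$. Moreover, $I(\lambda)$ is $G_1$-injective if and only if $\Delta_r(\lambda)\ge0$ for some $r\ge1$.*

We work only with classical groups. However, the quantum form of (1) and the criteria for higher Frobenius kernels [DG1, Theorem 4.1, Propositions 4.3 and 4.4] involve only classical divisibility indices. Corollary C therefore makes them explicit for all $n$ as well.

Finally, let $T(\nu)$ be the indecomposable tilting $GL_N$-module of highest weight $\nu$. A *window* is a set of $p$ consecutive integers. Let $d_k(\nu)$ be the greatest number of elements of
$$B(\nu)=\{\nu_j+N-j:1\le j\le N\}$$
that can be covered by $k$ windows.

**Theorem D.** *For every $p$, $N$ and dominant weight $\nu$, the numbers $d_k(\nu)$ are the partial sums of a partition $\theta(\nu)$ of $N$, and $V(T(\nu))=\overline{\mathcal O_{\theta(\nu)}}$.*

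This is Cooper's conjecture. To compare the formulations, order $B(\nu)$ by declaring $y\prec z$ when $z-y\ge p$. The conjectured Jordan type is the transpose of the least upper bound, in dominance order, of the types of all partitions of this poset into chains. By the Greene–Kleitman theorem [GK], its $k$th partial sum is the greatest size of a union of $k$ antichains, which is $d_k(\nu)$.

We prove Theorem D first, by using crystal operators to reach a weight where easy upper and lower bounds agree. A generating function identity then transfers the result to injective modules.

## 2. Results used

We use Steinberg's tensor product theorem, the linkage principle and the basic theory of tilting modules [J2] freely. The variety $V(M)$ is closed and stable under conjugation. From the definition, a summand of $M\otimes M'$ has support inside $V(M)$, and a filtered module has support inside the union of the supports of its sections. We also quote four results.

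**(F1)** ([J1]; [NPV, Theorem 6.2.1].) Let $\nu$ be a dominant weight of $GL_N$, and let $m_i$ be the number of elements of $B(\nu)$ congruent to $i$ modulo $p$. Then $V(\nabla(\nu))=\overline{\mathcal O_\pi}$, where $\pi'$ is the decreasing rearrangement of $(m_i)$. By linkage, all sections of a good filtration of $T(\nu)$ have the same numbers $m_i$. Hence $V(T(\nu))\subseteq\overline{\mathcal O_\pi}$.

**(F2)** ([D1, Proposition 1.5].) The restriction of $T(\nu)$ to a standard Levi subgroup has as a summand the indecomposable tilting module of highest weight $\nu$ for that subgroup.

**(F3)** ([D1, §3]; see also [D2, MP].) Let $Y=K^N$ and $\alpha\in\mathbb Z_{\ge0}^n$. As modules for $GL_n$ and $GL_N$ respectively,
$$\bigotimes_{i=1}^nS^{\alpha_i}E\cong\bigoplus_{\lambda\in\Lambda^+(n)}I(\lambda)^{\oplus\dim L(\lambda)^\alpha},\qquad
\bigotimes_{i=1}^n{\bigwedge}^{\alpha_i}Y\cong\bigoplus_{\substack{\nu\in\Lambda^+(n)\\ \nu_1\le N}}T(\nu')^{\oplus\dim L(\nu)^\alpha}.$$
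In both formulas the multiplicities are dimensions of weight spaces of simple $GL_n$-modules.

**(F4)** (Kleshchev [K].) Let $\xi$ be a partition of $r$. List its addable ($+$) and removable ($-$) nodes of a fixed residue from top to bottom, and repeatedly cancel adjacent pairs $+-$. The last surviving $-$, if there is one, is called a *good* node. If $\xi$ is $p$-regular and $\xi^-$ is obtained by removing a good node, then $\xi^-$ is $p$-regular, and the simple $\Sigma_{r-1}$-module $D^{\xi^-}$ occurs in the restriction of the simple $\Sigma_r$-module $D^\xi$.

The following lemma is essentially [DG3, Lemma 1.5].

**Lemma 2.1.** *For $a,b\ge0$ the following are equivalent.*

1. *$g_a(\lambda)\le b$.*
2. *$L(\lambda)$ is a composition factor of $S(E)^{\otimes a}\otimes\bigwedge(E)^{\otimes b}$.*
3. *$L(\lambda)$ is a composition factor of $S(E)^{\otimes a}\otimes L(\eta)$ for some $\eta\in\Lambda^+(n)$ with $\eta_1\le b$.*

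*Proof.* By Pieri's rules, the character in the second statement is a positive combination of exactly those $\operatorname{ch}\nabla(\tau)$ with $\tau_{a+1}\le b$. So the first two statements are equivalent. The case $a=0$ shows that the composition factors of $\bigwedge(E)^{\otimes b}$ are the $L(\eta)$ with $\eta_1\le b$. So the last two are equivalent. ∎

## 3. Proof of Theorem D

We identify a dominant weight $\nu$ of $GL_N$ with the $N$-element set $B=B(\nu)\subset\mathbb Z$, whose elements we call *beads*. We write $T(B)$ and $d_k(B)$ accordingly.

Fix $i\in\mathbb Z/p$. Run through the integers $y\equiv i$ in decreasing order, and write

- $+$ for the bead $y$, if $y\in B$ and $y+1\notin B$;
- $-$ for the bead $y+1$, if $y+1\in B$ and $y\notin B$.

This word is the *$i$-signature* of $B$. Repeatedly cancelling adjacent pairs $+-$ leaves a word $-\cdots-+\cdots+$. Let $e_iB$ be obtained by lowering by $1$ every bead with a surviving $-$.

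If there is a surviving $-$, let $B^-$ be obtained by lowering only the bead of the last one. In $B^-$ this bead gives the first surviving $+$, and the cancelled pairs are unchanged. So $e_i$ is an iteration of the step $B\mapsto B^-$.

The *reflection* $y\mapsto N-1-y$ corresponds to dualising $T(B)$. It reverses signatures and interchanges the two signs, replacing $i$ by $N-2-i$.

### Two invariants

The next lemma is a known form of the modular branching rule; see [BK]. We derive it from (F4) to fix conventions.

**Lemma 3.1.** *$T(B)$ is a summand of $T(B^-)\otimes Y$, and $T(B^-)$ is a summand of $T(B)\otimes Y^*$. Hence $V(T(e_iB))=V(T(B))$.*

*Proof.* The second assertion follows from the first by reflection. For the first, twist by a power of the determinant so that $B=B(\xi)$ with $\xi_N>0$. The signature of $B$ is then the one in (F4), except possibly for a final $+$. So $B^-=B(\xi^-)$, where $\xi^-$ is $\xi$ with a good node removed, in column $j$ say.

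Put $\nu=\xi'$ and $\kappa=(\xi^-)'$. In this proof only, take $n\ge|\nu|$. Let $\partial L(\nu)$ be the $GL_n$-module formed by those weight spaces of the simple $GL_{n+1}$-module of highest weight $\nu$ whose weights have last coordinate $1$. Comparing (F3) for $\alpha$ and for $(\alpha,1)$, for all $\alpha$, shows that the multiplicity of $T(\nu')$ as a summand of $T(\kappa')\otimes Y$ is $[\partial L(\nu):L(\kappa)]$.

Suppose $\nu$ is restricted. The Schur functor sends $L(\nu)$ to $D^{\nu'}\otimes\mathrm{sgn}$, and $\partial L(\nu)$ to the restriction of this module. So the multiplicity is positive by (F4).

In general, Steinberg's theorem gives $\partial L(\nu)\cong\partial L(\nu^0)\otimes L(\bar\nu)^F$. It therefore suffices to show that $(\nu^0)'$ also has a good node in column $j$. Read the columns $c$ of $\xi$ from right to left. Write $-$ if the position $(\nu_c,c)$ has the given residue, and $+$ if $(\nu_c+1,c)$ does. This differs from the signature in (F4) only by adjacent pairs $+-$, which come from adjacent columns of equal length. So it determines the column of the good node, and it depends only on $\nu$ modulo $p$. ∎

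**Lemma 3.2.** *$d_k(e_iB)=d_k(B)$ for all $k$.*

*Proof.* By reflection it suffices to show $d_k(B)\ge d_k(B^-)$. The set $B$ is obtained from $B^-$ by raising a bead $y$ that has a surviving $+$.

Choose $k$ windows covering $d_k(B^-)$ beads of $B^-$. By pushing overlapping windows upwards we may assume they are disjoint. Let $W$ be their union. There is nothing to prove unless $y\in W$ and $y+1\notin W$. In that case $|W\cap B|=d_k(B^-)-1$, and the maximal interval of $W$ containing $y$ is a union $[y-ps+1,y]$ of $s$ windows.

Suppose $y-pr+1\notin B^-$ for some $1\le r\le s$. Shift the top $r$ of these windows up by $1$. This loses no bead of $B$ and gains $y+1$.

Otherwise all the $y-pr+1$, $1\le r\le s$, are beads. Then so are all the $y-pr$, since the first exception would give a $-$ cancelling the $+$ of $y$. Shift all $s$ windows down by $1$. This loses no bead of $B$ and gains $y-ps$. ∎

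### A normal form

Split $B$ into *clusters* $C_1,\dots,C_r$ greedily from the top: $C_j$ consists of the beads in $(t_j-p,t_j]$, where $t_j$ is the largest bead not in an earlier cluster. Put $s_j=|C_j|$. Let $A_j\subseteq\mathbb Z/p$ be the set of residues of $C_j$, so that $|A_j|=s_j$.

**Lemma 3.3.** *For $j=1,\dots,r$ in turn, write $+$ if $A_j\cap\{i,i+1\}=\{i\}$, and $-$ if $A_j\cap\{i,i+1\}=\{i+1\}$. Cancel pairs $+-$ as before. Then $e_i$ lowers exactly the beads of residue $i+1$ in the clusters with a surviving $-$.*

*The sequence of cluster sizes of $e_iB$ is lexicographically at least $(s_1,\dots,s_r)$. If the two sequences are equal, the clusters of $e_iB$ are the images of those of $B$.*

*Proof.* For each $y\equiv i$ with $y,y+1\in B$, insert a pair $+-$ at the corresponding place in the $i$-signature, with $+$ standing for $y$ and $-$ for $y+1$. This does not change the surviving signs. Now every bead of residue $i$ or $i+1$ has a sign, and these beads appear in decreasing order except within the inserted pairs.

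If one cluster contains beads $y\equiv i$ and $z\equiv i+1$, then $y=z-1$ or $y=z+p-1$. In both cases the $+$ precedes the $-$.

The signs appear cluster by cluster, except where an inserted pair has $y+1\in C_j$ and $y\in C_{j+1}$. In that case $t_j=y+p$, so $C_j$ contains both residues. A maximal run of $s$ consecutive such indices $j$ gives a segment $+(+-)^s$. Listing the same beads cluster by cluster gives $(+-)^s+$ instead. Both segments reduce to a single $+$, with every $-$ cancelled. This proves the first assertion.

In particular, a bead of $C_j$ moves only if $i\notin A_j$. That bead cannot be $t_j-p+1$, since then $t_j\equiv i$. So the image of $C_j$ stays in the window $(t_j-p,t_j]$. The remaining assertions follow from the greedy definition of clusters. ∎

The next proof is in the spirit of the extremal vector arguments of Akasaka and Kashiwara [AK].

**Lemma 3.4.** *Some sequence of operators $e_i$ takes $B$ to a set for which $A_1,\dots,A_r$ are totally ordered by inclusion.*

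*Proof.* For $u\in\mathbb Z/p$ put
$$X_u=\{j:u\in A_j\},\qquad \chi_u=\sum_{j\in X_u}2^{-j}.$$
Among the sets reachable from $B$, consider those with lexicographically greatest sequence of cluster sizes. Call such a set *optimal* if it also maximises $\sum_u\chi_u^2$ among them. Optimal sets exist because these quantities take only finitely many values.

Take an optimal set with $\chi_i<\chi_{i+1}$, and apply $e_i$. By Lemma 3.3 and optimality the cluster sizes are unchanged. The effect is to move some indices from $X_{i+1}$ to $X_i$. In particular $\chi_i+\chi_{i+1}$ is unchanged.

Suppose $X_i\not\subseteq X_{i+1}$, and let $j$ be the least element of $X_i\setminus X_{i+1}$. Every $-$ before position $j$ survives. So the new $X_i$ contains $j$ and all elements of $X_{i+1}$ smaller than $j$. The new $\chi_i$ therefore exceeds the old $\chi_{i+1}$, and $\sum_u\chi_u^2$ increases. This contradicts optimality.

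Hence $X_i\subseteq X_{i+1}$, and all the signs in Lemma 3.3 are $-$. We have shown:

$(*)$ If a set is optimal and $\chi_i<\chi_{i+1}$, then $X_i\subseteq X_{i+1}$, the operator $e_i$ interchanges $X_i$ and $X_{i+1}$, and the result is again optimal.

Now fix an optimal set and residues $u,v$ with $\chi_u<\chi_v$. Sort the list $X_u,X_{u+1},\dots,X_{u+p-1}$ into weakly decreasing order of $\chi$, by repeatedly interchanging adjacent entries that are in strictly increasing order. By $(*)$, each interchange is performed by some $e_i$ and preserves optimality. At some point the original $X_u$ and $X_v$ are interchanged, so $X_u\subseteq X_v$ by $(*)$.

Since $\chi_u=\chi_v$ implies $X_u=X_v$, the sets $X_u$ are totally ordered by inclusion. Hence so are the $A_j$: if $u\in A_j\setminus A_l$ and $v\in A_l\setminus A_j$, then $X_u$ and $X_v$ would be incomparable. ∎

### Conclusion of the proof

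As in [C, H], we bound the support above using linkage and below using a Levi subgroup.

By Lemmas 3.1, 3.2 and 3.4 we may assume that the $A_j$ are totally ordered by inclusion. Let $\theta$ be the decreasing rearrangement of $(s_1,\dots,s_r)$. The numbers $m_i$ of (F1) then rearrange to $\theta'$, so $V(T(\nu))\subseteq\overline{\mathcal O_\theta}$.

Covering the $k$ largest clusters gives $d_k\ge\theta_1+\dots+\theta_k$. A window contains exactly one integer of each residue, so
$$d_k\le\sum_i\min(m_i,k)=\theta_1+\dots+\theta_k.$$
Thus the $d_k$ are the partial sums of $\theta$.

Let $\mathbf L=GL_{s_1}\times\dots\times GL_{s_r}$. Beads in one cluster differ by less than $p$, so $0<\langle\nu+\rho,\alpha^\vee\rangle<p$ for every positive root $\alpha$ of $\mathbf L$. The tilting $\mathbf L$-module of highest weight $\nu$ is therefore a Weyl module, and by Weyl's formula its dimension is prime to $p$. By (F2) it is a summand of $T(\nu)|_{\mathbf L}$.

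A regular nilpotent element $x$ of $\operatorname{Lie}\mathbf L$ has Jordan type $\theta$, and $x^p=0$ because each $s_j\le p$. The summand just found is not free over $K[t]/(t^p)$, so $x\in V(T(\nu))$. Hence $V(T(\nu))=\overline{\mathcal O_\theta}$. ∎

## 4. Windows and residue words

A *lift* of a word $u=u_1\cdots u_l$ is a sequence of integers $a_1>\dots>a_l\ge0$ with $a_j\equiv u_j \pmod p$. The numbers $t_j=h(u_j\cdots u_l)$ form the unique lift with $t_l<p$ and all $t_j-t_{j+1}\le p$. For any lift $(a_j)$, the numbers $(a_j-t_j)/p$ form a weakly decreasing sequence of non-negative integers. In particular, $h(u)$ is the least possible first term of a lift. Since $\lambda^0$ is restricted, we also get
$$h(w(\lambda))=\lambda^0_1+n-1.\tag{3}$$

Let $\ell_\lambda(M)$ be the greatest length of a subword $u$ of $w(\lambda)$ with $h(u)<M$, or $0$ if there is none. The inequality $h(u)<pj$ says that $u$ is a concatenation of at most $j$ strictly decreasing words. So
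$$\ell_\lambda(pj)=D_j(\lambda).\tag{4}$$

**Lemma 4.1.** *Let $\nu\in\Lambda^+(n)$ with $\nu_1\le N$, and regard $\nu'$ as a weight of $GL_N$. If $0\le pk\le n+N$, then*
$$d_k(\nu')=pk-n+\ell_\nu(n+N-pk).$$
*If $pk\ge n+N$, then $d_k(\nu')=N$. In particular, for fixed $n$ and $N$, the partition $\theta(\nu')$ depends only on $w(\nu)$.*

*Proof.* Put $Z=\{0,\dots,n+N-1\}$ and $A=\{\nu_i+n-i:1\le i\le n\}$. By [M, I.(1.7)],
$$Z\setminus A=\{n-1+j-\nu'_j:1\le j\le N\},$$
which is a reflection of $B(\nu')$. So $d_k(\nu')$ is the greatest number of elements of $Z\setminus A$ covered by $k$ windows. The case $pk\ge n+N$ is now clear.

Suppose $M=n+N-pk\ge0$. We may take the windows to be disjoint and contained in $Z$: first push them upwards until they are disjoint and contain no negative integers, then push them back down from the top of $Z$.

The complements in $Z$ of such unions of windows are exactly the sets
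$$U_f=\{t+pf(t):0\le t<M\},$$
where $f:\{0,\dots,M-1\}\to\{0,\dots,k\}$ is weakly increasing. The number of covered elements of $Z\setminus A$ is $pk-n+|A\cap U_f|$. It remains to show that $\max_f|A\cap U_f|=\ell_\nu(M)$.

The elements of $A\cap U_f$, in decreasing order, give a subword of $w(\nu)$. Their parameters $t$ form a lift of it with first term less than $M$. So $|A\cap U_f|\le\ell_\nu(M)$.

Conversely, let $a_1>\dots>a_l$ in $A$ give a subword $u$ with $h(u)<M$. Put $t_j=h(u_j\cdots u_l)$ and $\tilde t_j=\max(t_j,a_j-pk)$. Then $M>\tilde t_1>\dots>\tilde t_l\ge0$. The integers
$$(a_j-\tilde t_j)/p=\min\{(a_j-t_j)/p,\ k\}$$
lie in $[0,k]$ and decrease weakly with $j$. So there is a weakly increasing $f$ with $a_j=\tilde t_j+pf(\tilde t_j)$ for all $j$. For this $f$ we have $|A\cap U_f|\ge l$. ∎

## 5. A generating function

Let $H=K[t]/(t^p)$, a Hopf algebra with $t$ primitive. Let $J_a$ be its indecomposable module of dimension $a$, for $1\le a\le p$, and put $J_0=0$. Let $R$ be the Green ring of $H$ modulo the ideal spanned by $J_p$. It has $\mathbb Z$-basis $[J_1],\dots,[J_{p-1}]$. Thus **a sum of classes of modules is zero in $R$ if and only if all the modules are free.**

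Put $\omega=[J_{p-1}]$. If $0\to A\to P\to C\to0$ is exact with $P$ free, then $[A]=\omega[C]$. This follows from Schanuel's lemma and the sequence $0\to J_{p-1}\otimes C\to J_p\otimes C\to C\to0$. Taking $A=J_1$ and $C=J_{p-1}$ gives $\omega^2=1$.

For an $H$-module $X$, define elements of $R[[z]]$ by
$$\mathsf S_X(z)=\sum_{r\ge0}[S^rX]z^r,\qquad \mathsf E_X(z)=\sum_{r\ge0}\omega^r[{\textstyle\bigwedge^r}X]z^r.$$
Both turn direct sums into products. The next lemma is a Lie algebra version of results of Almkvist and Fossum for the cyclic group of order $p$ [AF].

**Lemma 5.1.** *For $1\le a\le p$ we have $\mathsf S_{J_a}(z)=\mathsf E_{J_{p-a}}(z)/(1-z^p)$.*

*Proof.* The sequence $0\to J_{p-a}\to J_p\to J_a\to0$ gives the exact Koszul complex
$$0\to{\textstyle\bigwedge^r}J_{p-a}\to{\textstyle\bigwedge^{r-1}}J_{p-a}\otimes J_p\to\dots\to S^rJ_p\to S^rJ_a\to0.$$
For $0<i<p$ the module $S^iJ_p$ is a summand of $J_p^{\otimes i}$, so it is free. Hence
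$$[S^rJ_a]=\omega^r[{\textstyle\bigwedge^r}J_{p-a}]\qquad(0\le r<p).\tag{5}$$

Choose a basis $x_1,\dots,x_a$ of $J_a$ with $tx_1=0$ and $tx_i=x_{i-1}$ for $i>1$. Let $P_r(a)\subseteq S^rJ_a$ be the submodule spanned by the monomials of degree less than $p$ in $x_a$. Since $t$ kills $x_a^p$,
$$S^rJ_a\cong\bigoplus_{0\le j\le r/p}P_{r-pj}(a).$$
By (5), it remains to show that $P_r(a)$ is free for $r\ge p$.

For $a=1$ this module is zero. For $a\ge2$, the module $P_{p-1}(a)=S^{p-1}J_a$ is free by (5), and there are exact sequences
$$0\to P_{r-1}(a)\xrightarrow{\,x_1\,}P_r(a)\to P_r(a-1)\to0.$$
Induction on $a$ and $r$ completes the proof. ∎

Regard the characters $\operatorname{ch}L(\lambda)$, $\lambda\in\Lambda^+(n)$, as symmetric polynomials in $z_1,\dots,z_n$. They form a $\mathbb Z$-basis of the symmetric polynomials. So every symmetric element of $R[[z_1,\dots,z_n]]$ has a unique expansion in them.

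**Proposition 5.2.** *Let $Y$ be an $H$-module of dimension $N\ge0$ and Jordan type $c$, and let $m\ge0$. The coefficient of $\operatorname{ch}L(\lambda)$ in*
$$\prod_{i=1}^n\frac{\mathsf E_Y(z_i)}{(1-z_i^p)^m}\tag{6}$$
*is non-zero if and only if both of the following hold:*

(i) *$\lambda^0_1+p\,g_m(\bar\lambda)\le N$;*

(ii) *$c\trianglelefteq\theta((\lambda^0)')$, where $(\lambda^0)'$ is regarded as a weight of $GL_N$, as (i) permits.*

*Proof.* The action of $t$ on $Y$ is an element of $\mathfrak{gl}_N$, so it makes every $GL_N$-module an $H$-module. (If $N=0$ the group is trivial and $T(0)=K$.) By (F3),
$$\prod_i\mathsf E_Y(z_i)=\sum_{\nu\in\Lambda^+(n),\ \nu_1\le N}\omega^{|\nu|}[T(\nu')]\operatorname{ch}L(\nu).$$
Also, $\prod_i(1-z_i^p)^{-m}$ is the character of $(S(E)^{\otimes m})^F$. By Steinberg's theorem the required coefficient is
$$\sum_{\eta}\omega^{|\lambda^0+p\eta|}\,\big[T((\lambda^0+p\eta)')\big]\cdot\big[L(\eta)\otimes S(E)^{\otimes m}:L(\bar\lambda)\big],$$
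where $\eta$ runs over the elements of $\Lambda^+(n)$ with $\lambda^0_1+p\eta_1\le N$.

Each term is the class of a module, so the sum is non-zero if and only if some term is. If $\lambda_1^0>N$, the sum is empty and (i) fails. Otherwise, by Theorem D and Lemma 4.1, the class $[T((\lambda^0+p\eta)')]$ is non-zero if and only if (ii) holds, whatever $\eta$ is. By Lemma 2.1, the composition multiplicity is non-zero for some admissible $\eta$ if and only if $g_m(\bar\lambda)\le\lfloor(N-\lambda^0_1)/p\rfloor$. This is (i). ∎

## 6. Proofs of Theorems A and B and Corollary C

### Proof of Theorem A

Let $x\in\mathfrak{gl}_n$ satisfy $x^p=0$, with Jordan type $\mu$ having exactly $m$ non-zero parts. Let $t$ act on $G$-modules as $x$. Put
$$Y=\bigoplus_{j=1}^mJ_{p-\mu_j},\qquad N=\dim Y=pm-n.$$
By (F3) and Lemma 5.1,
$$\sum_\lambda[I(\lambda)]\operatorname{ch}L(\lambda)=\prod_{i=1}^n\mathsf S_E(z_i)=\prod_{i=1}^n\frac{\mathsf E_Y(z_i)}{(1-z_i^p)^m}.$$
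(For $x=0$ this is the factorisation through truncated symmetric powers used in [DG2].) So $x\in V(I(\lambda))$ if and only if conditions (i) and (ii) of Proposition 5.2 hold with $c=(p-\mu_m,\dots,p-\mu_1)$.

Condition (i) is inequality (2). Since $g_m$ decreases weakly with $m$, it is equivalent to $m\ge m(\lambda)$. This in turn is equivalent to
$$\mu_1+\dots+\mu_j\le n-m(\lambda)+j\qquad(1\le j\le n).\tag{7}$$

Assume (i). For $0\le k\le m$ and $j=m-k$, Lemma 4.1 and (4) give
$$d_k((\lambda^0)')=pk-n+D_j(\lambda),\tag{8}$$
while
$$c_1+\dots+c_k=pk-n+(\mu_1+\dots+\mu_j).$$
So (ii) is equivalent to
$$\mu_1+\dots+\mu_j\le D_j(\lambda)\tag{9}$$
for $1\le j\le m$. Since $D_j$ increases weakly with $j$, this is equivalent to (9) for $1\le j\le n$.

It remains to see that $\pi$ is a partition. Formula (8) is always available with $m=n$. By Theorem D it shows that $D_j(\lambda)$ is concave in $j$ for $0\le j\le n$. Hence $\min\{D_j(\lambda),n-m(\lambda)+j\}$ is concave and weakly increasing, with value $0$ at $j=0$ and value $n$ at $j=n$. It is therefore the sequence of partial sums of a partition $\pi$ of $n$, and $\pi_1\le D_1(\lambda)\le p$.

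Together, (7) and (9) say that $\mu\trianglelefteq\pi$. Hence $V(I(\lambda))=\overline{\mathcal O_\pi}$. ∎

**Recovering (1).** We have $\pi=(1^n)$ if and only if $D_1(\lambda)=1$ or $m(\lambda)=n$. Now $m(\lambda)=n$ says that (2) fails for $m=n-1$, which is the inequality in (1). If $D_1(\lambda)=1$, then $w(\lambda)$ is weakly increasing, so (3) gives $\lambda_1^0\ge(n-1)(p-1)$ and that inequality holds as well.

### Proof of Theorem B

Fix $0\le a<n$ and $b\ge0$. Apply Proposition 5.2 with
$$Y=J_{p-1}^{\oplus a}\oplus J_1^{\oplus b},\qquad N=a(p-1)+b,\qquad m=a.$$
By Lemma 5.1 for $J_1$, the product (6) is
$$\prod_i(1-z_i)^{-a}(1+\omega z_i)^b.$$
Its coefficient of $\operatorname{ch}L(\lambda)$ is
$$\sum_j\omega^j\,\big[S(E)^{\otimes a}\otimes{\textstyle\bigwedge^j}(E^{\oplus b}):L(\lambda)\big].$$
By Lemma 2.1, this is non-zero if and only if $g_a(\lambda)\le b$.

Condition (i) of the proposition reads
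$$\lambda^0_1-a(p-1)+p\,g_a(\bar\lambda)\le b.$$
Assume it holds. A partition $\theta$ of $N$ dominates $((p-1)^a,1^b)$ if and only if $\theta_1+\dots+\theta_a\ge a(p-1)$. Indeed, the earlier inequalities follow by averaging, and the later ones follow because non-zero parts are at least $1$. By Lemma 4.1 with $k=a$, condition (ii) is therefore
$$\ell_\lambda(n-a+b)\ge n-a.$$
Passing to a subword does not increase $h$, by the description of $h$ in terms of lifts. So (ii) says that some subword $u$ of length exactly $n-a$ has $h(u)\le n-a-1+b$. This means $\gamma_a(\lambda)\le b$.

Thus, for every $b\ge0$, we have $g_a(\lambda)\le b$ if and only if the maximum in Theorem B is at most $b$. Both quantities are non-negative, since $h(u)\ge l-1$ for a word $u$ of length $l$. So they are equal. ∎

### Proof of Corollary C

We have $\gamma_{n-1}=\varepsilon$. Choose $s\ge1$ with $\lambda^r=0$ for all $r\ge s$. Iterating Theorem B with $a=n-1$, and using $g_{n-1}(0)=\varepsilon(0)=0$, gives
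$$g_{n-1}(\lambda)=\max_{0\le r\le s}\Delta_r(\lambda)$$
and
$$\lambda^0_1-(n-1)(p-1)+p\,g_{n-1}(\bar\lambda)=\max_{1\le r\le s}\Delta_r(\lambda).$$
For $r>s$ we have $\Delta_r(\lambda)<\Delta_s(\lambda)$. The first formula is therefore the stated formula for the divisibility index. The second, together with (1), gives the injectivity criterion. ∎

**Example.** Let $p=3$, $n=4$ and $\lambda=(9,3,3,0)$, so that $\lambda^0=0$ and $\bar\lambda=(3,1,1,0)$. Then $w(\lambda)=0210$, which gives $(D_1,\dots,D_4)=(3,4,4,4)$. Also $w(\bar\lambda)=0020$, and Theorem B gives $g_2(\bar\lambda)=1$ and $g_3(\bar\lambda)=0$. Hence $m(\lambda)=3$ and $\pi=(2,1,1)$. The support variety of $I(9,3,3,0)$ is the closure of the minimal nilpotent orbit, and the module has complexity $6$.
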